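\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[A maximum principle for zeros of Lam\'e polynomials]
{Choquet order for zeros of Lam\'e polynomials via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

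\begin{abstract}
We give a short self-contained proof of Borcea's theorem that the zeros of a
Van Vleck polynomial and of its Heine-Stieltjes polynomial are majorized, with
explicit weights, by the singularities of the underlying higher Lam\'e
operator. The original proof rests on the weighted de Bruijn-Springer
inequality, which was obtained from spectra of compressions of normal
operators. We replace the operator theory by a second derivative test on the
simplex of weights, whose main ingredient is that a derivative has no
residues. We also determine the case of equality exactly.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $p\ge k\ge 2$. The {\em higher Lam\'e equation} studied in this note is
\begin{equation}\label{lame}
Q_2(z)S^{(k)}(z)+Q_1(z)S^{(k-1)}(z)+V(z)S(z)=0,
\end{equation}
where
\begin{equation}\label{hyp}
Q_2(z)=\prod_{l=1}^{p}(z-\ze_l),\qquad
\frac{Q_1(z)}{Q_2(z)}=\sum_{l=1}^{p}\frac{a_l}{z-\ze_l},\qquad
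\ze_l\in\bC,\quad a_l>0.
\end{equation}
Nonzero polynomials $V$ and $S$ satisfying \eqref{lame} are called a
{\em Van Vleck polynomial} and a {\em Heine-Stieltjes polynomial},
respectively. In the classical case $k=2$ their zeros lie in the convex hull of
the singularities $\ze_l$, by a theorem of P\'olya~\cite{Po}. Borcea
\cite[Theorems 3 and 4]{B2} found a much finer statement, valid for all $k$: a
weighted counting measure of these zeros is dominated in the Choquet order by
an explicit measure on the singularities. This is Theorem~\ref{t-main} below.

The proof in \cite{B2} is a brief reduction to \cite[Theorem 2]{B1}, where the
difficulty lies. That result compares a convex function at the zeros and at the
poles of $\sum_j\tau_j/(z-z_j)$, where $\tau$ is a probability vector. For
equal weights it was conjectured by de Bruijn and Springer~\cite{dBS} in 1947
and proved more than fifty years later by Malamud~\cite{Ma} and
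Pereira~\cite{Pe}. Their method, which \cite{B1} follows, has three steps. One
builds a normal operator with spectrum $\{z_j\}$ and identifies the zeros with
the eigenvalues of its compression to a hyperplane. One then puts the
compression in Schur triangular form. Finally, one extracts a doubly stochastic
matrix from the unitary change of basis. Every proof known to us for general
convex functions uses such a matrix model, as do the related majorization
results of \cite{Z1}. Zhang \cite[\S 2]{Z2} recently gave a matrix-free proof
of a different result of \cite{Ma,Pe}, Schoenberg's quadratic inequality, by
moving the points $z_j$ and applying the maximum principle for subharmonic
functions.

Our simplification is to remove the operator model altogether. We keep the
points fixed and move the weights. At the vertices of the simplex of weights
the desired inequality is a trivial equality. From any other point $\tau$, go a
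small fraction $t$ of the way towards the $j$-th vertex, with probability
$\tau_j$. A residue computation shows that on average the zeros move only by
$O(t^3)$, whereas $|\tau|^2$ grows by a positive multiple of $t^2$. This forces
the worst case to occur at a vertex. The tools needed are the argument
principle and the fact that a convex function lies above a supporting plane.
Repeated points and multiple zeros require no separate treatment.

What is new here is this proof of the weighted inequality (Lemma~\ref{l-key}).
The passage from it to equation \eqref{lame} is Borcea's, and the passage from
convex functions to stochastic matrices is classical. Both are proved in full,
so no result of the papers above is assumed.

The two equivalent forms of weighted majorization are recalled in \S\ref{s2}.
The theorem is stated and proved in \S\ref{s3}. In \S\ref{s4} we comment on the
background of the method and on the scope of the theorem.

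\section{Weighted Majorization and Convex Functions}\label{s2}

Write $\calA_m=\{\tau\in[0,1]^m:\sum_j\tau_j=1\}$ for the simplex of weights,
$e_1,\ldots,e_m$ for its vertices and $|\tau|$ for the Euclidean norm. Note
that $|\tau|<1$ for every $\tau\in\calA_m$ other than a vertex.

\begin{definition}[\cite{B1}]
Let $X\in\bC^q$, $Y\in\bC^p$, $\bb\in\calA_q$ and $\bc\in\calA_p$ be row
vectors. We write $(X,\bb)\prec(Y,\bc)$ if $X^T=RY^T$ and $\bc=\bb R$ for some
non-negative $q\times p$ matrix $R$ with all row sums equal to $1$.
\end{definition}

By a theorem of Sherman~\cite{Sh} and Blackwell~\cite{Bl}, this is the Choquet
order for finitely supported measures. We include the standard separation
argument, which serves only to translate between the two forms of
Theorem~\ref{t-main}.

\begin{proposition}\label{p-sh}
Assume that all $b_j>0$. Then $(X,\bb)\prec(Y,\bc)$ if and only if
$\sum_jb_jf(x_j)\le\sum_lc_lf(y_l)$ for every convex function $f:\bC\to\bR$.
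\end{proposition}

\begin{proof}
Necessity is Jensen's inequality. For sufficiency, let
$K\subset(\bR\times\bC)^q$ be the compact convex set of all vectors
$\big(\sum_lM_{jl},\sum_lM_{jl}y_l\big)_{j=1}^q$, where $M$ is a non-negative
matrix with column sums $c_l$. Put $u=(b_j,b_jx_j)_{j=1}^q$. Given a real
linear functional $\Lambda=(\Lambda_1,\ldots,\Lambda_q)$ on $(\bR\times\bC)^q$,
the function $f(y)=\max_j\Lambda_j(1,y)$ is convex, so
$$\Lambda(u)\le\sum_jb_jf(x_j)\le\sum_lc_lf(y_l)
=\max_M\sum_{j,l}M_{jl}\Lambda_j(1,y_l)=\max_K\Lambda.$$
Hence $u\in K$, and for the corresponding $M$ we take $R_{jl}=M_{jl}/b_j$.
\end{proof}

\section{Main Result and Proofs}\label{s3}

For a nonzero polynomial $P$ and a function $f$, let $N_f(P)$ be the sum of the
values of $f$ at the zeros of $P$, counted with multiplicity. If $P$ is
constant then $N_f(P)=0$.

\subsection{Lam\'e operators of arbitrary order}\label{ss31}

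Assume \eqref{hyp}, and let $V$ and $S$ be nonzero polynomials satisfying
\eqref{lame}, with $\deg S=n$. Then $d:=n-k+1\ge 0$, and comparison of leading
terms gives $\deg V=r:=p-k$. Let $v_1,\ldots,v_r$ and $s_1,\ldots,s_n$ be the
zeros of $V$ and $S$, and put
$$\al=d+\sum_{l=1}^pa_l,\qquad
\be=1-\Big(1-\frac{k-1}{n}\Big)\Big(1-\frac1\al\Big),\qquad
\sigma=p-1+\frac d\al.$$
Since $n\be=k-1+d/\al$, we have $\be>0$ and
$r+n\be=\sigma=\sum_l(1-a_l/\al)$. Thus
$$\bb=\frac1\sigma(\underbrace{1,\ldots,1}_{r},
\underbrace{\be,\ldots,\be}_{n})\in\calA_{r+n},\qquad
\bc=\frac1\sigma\Big(1-\frac{a_1}\al,\ldots,1-\frac{a_p}\al\Big)\in\calA_p.$$

\begin{theorem}\label{t-main}
Every convex function $f:\bC\to\bR$ satisfies
\begin{equation}\label{main}
\sum_{i=1}^rf(v_i)+\be\sum_{j=1}^nf(s_j)\le
\sum_{l=1}^p\Big(1-\frac{a_l}\al\Big)f(\ze_l).
\end{equation}
Equivalently,
\begin{equation}\label{maj}
\big((v_1,\ldots,v_r,s_1,\ldots,s_n),\bb\big)\prec
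\big((\ze_1,\ldots,\ze_p),\bc\big).
\end{equation}
For strictly convex $f$, equality holds in \eqref{main} if and only if
$\ze_1=\cdots=\ze_p$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 4]{B2}, where $\al$, $\bb$ and $\bc$ are called $\al_k$,
$\mathbf a_k\vee\bb_k$ and $\bc_k$. The case $k=2$ is \cite[Theorem 3]{B2}. Our
equality statement is sharper than the one given there, which concludes only
that the $\ze_l$ are collinear.
\end{remark}

\subsection{Jacobi polynomials}\label{ss32}

The case $p=k=2$ contains \cite[Theorem 5]{B2}.

\begin{corollary}\label{c-jac}
Let $s_1,\ldots,s_n$ be the zeros of the Jacobi polynomial
$P_n^{(\kappa,\lambda)}$, where $n\ge1$ and $\kappa,\lambda>-1$. Every convex
function $f:[-1,1]\to\bR$ satisfies
$$\frac1n\sum_{j=1}^nf(s_j)\le
\frac{(n+\lambda)f(1)+(n+\kappa)f(-1)}{2n+\kappa+\lambda}.$$
\end{corollary}

\subsection{Proofs}\label{ss33}

Let $z_1,\ldots,z_m\in\bC$, with repetitions allowed. For $\tau\in\calA_m$ set
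$$P(z)=\prod_{j=1}^m(z-z_j),\qquad
\Phi_\tau(z)=\sum_{j=1}^m\frac{\tau_j}{z-z_j},\qquad W_\tau=P\,\Phi_\tau.$$
Thus $W_\tau$ is a monic polynomial of degree $m-1$ that depends linearly on
$\tau$. We first prove the inequality of Malamud, Pereira and Borcea.

\begin{lemma}\label{l-key}
For every convex function $f:\bC\to\bR$ and every $\tau\in\calA_m$,
\begin{equation}\label{key}
N_f(W_\tau)\le\sum_{j=1}^m(1-\tau_j)f(z_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $D(\tau)$ be the left side of \eqref{key} minus the right side. It is
continuous on $\calA_m$, by continuity of $f$ and of the zeros. It vanishes at
the vertices, because $W_{e_j}=P/(z-z_j)$. Fix $\eps>0$ and let $\tau$ be a
point where $G=D+\eps|\cdot|^2$ attains its maximum. It suffices to show that
$\tau$ is a vertex, for then $D\le\eps$ everywhere and $\eps$ is arbitrary.

Write $W=W_\tau$ and $\Phi=\Phi_\tau$. For $0<t<1$ the points
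$\tau^{(j)}=(1-t)\tau+te_j$ lie in $\calA_m$, and
$$W_{\tau^{(j)}}=(1+th_j)W,\qquad\text{where}\quad
h_j=\frac1{(z-z_j)\Phi}-1.$$
The definition of $\Phi$ gives
\begin{equation}\label{id}
\sum_j\tau_jh_j=0,\qquad
\sum_j\tau_jh_j^2=-\frac{\Phi'}{\Phi^2}-1=\Big(\frac1\Phi-z\Big)'.
\end{equation}

Fix disjoint closed discs centered at the distinct zeros $w$ of $W$. For small
$t$ we have $|th_j|\le\frac12$ on their boundaries, and by Rouch\'e's theorem
they contain all zeros of each $W_{\tau^{(j)}}$. Let $\delta_j(w)$ be the sum
of $x-w$ over the zeros $x$ of $W_{\tau^{(j)}}$ in the disc about $w$, with
multiplicity. Since $(z-w)W'/W$ is holomorphic in that disc, the argument
principle and an integration by parts along its boundary give
$$\delta_j(w)=\frac1{2\pi\ii}\oint(z-w)\,d\log(1+th_j)
=-\frac1{2\pi\ii}\oint\log(1+th_j)\,dz.$$
Insert $\log(1+th_j)=th_j-\frac12t^2h_j^2+O(t^3)$ and average over $j$ with
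weights $\tau_j$. By \eqref{id} the linear term vanishes, while the quadratic
term is the derivative of a rational function and so integrates to zero. Hence
\begin{equation}\label{drift}
\sum_j\tau_j\delta_j(w)=O(t^3)\qquad\text{as }t\to0.
\end{equation}

By convexity there are $c_w\in\bC$ such that $f(x)\ge f(w)+\re\,(c_w(x-w))$ for
all $x$. Therefore
$$\sum_j\tau_jN_f(W_{\tau^{(j)}})-N_f(W)\ge
\sum_w\re\Big(c_w\sum_j\tau_j\delta_j(w)\Big)=O(t^3).$$
The right side of \eqref{key} is affine in the weights, and
$$\sum_j\tau_j\tau^{(j)}=\tau,\qquad
\sum_j\tau_j|\tau^{(j)}|^2=|\tau|^2+t^2(1-|\tau|^2).$$
The maximality of $G(\tau)$ now yields
$$0\ge\sum_j\tau_jG(\tau^{(j)})-G(\tau)\ge\eps t^2(1-|\tau|^2)+O(t^3).$$
Dividing by $t^2$ and letting $t\to0$ gives $|\tau|\ge1$, so $\tau$ is a
vertex.
\end{proof}

\begin{corollary}\label{c-strict}
If $f$ is strictly convex, all $\tau_j>0$ and the $z_j$ are not all equal, then
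\eqref{key} is strict.
\end{corollary}

\begin{proof}
The rational function $\Phi_\tau$ has a pole at each $z_j$, hence at least two
poles, and only a simple zero at $\infty$. So $W_\tau$ has a zero $w$ different
from every $z_j$. Choose an affine function $\ell\le f$ with $\ell(w)=f(w)$. By
strict convexity $\eta:=\min_j(f(z_j)-\ell(z_j))>0$. The convex function
$g=\max(f,\ell+\eta)\ge f$ agrees with $f$ at the $z_j$ and exceeds $f$ at $w$.
Thus $N_f(W_\tau)<N_g(W_\tau)\le\sum_j(1-\tau_j)f(z_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
As in \cite{B2}, put $T=S^{(k-1)}$, which has degree $d$, and write
\eqref{lame} as
$$-VS=Q_2T\Big(\frac{T'}{T}+\sum_{l=1}^p\frac{a_l}{z-\ze_l}\Big).$$
Up to a nonzero constant factor this is $W_\tau$, where the points are the $d$
zeros of $T$, with weights $1/\al$, and the $\ze_l$, with weights $a_l/\al$. By
Lemma~\ref{l-key},
\begin{equation}\label{step}
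N_f(V)+N_f(S)\le\Big(1-\frac1\al\Big)N_f(T)
+\sum_{l=1}^p\Big(1-\frac{a_l}\al\Big)f(\ze_l).
\end{equation}
With equal weights the lemma says that $N_f(P')\le\frac{m-1}{m}N_f(P)$ whenever
$\deg P=m\ge1$. Applying this $k-1$ times gives $N_f(T)\le\frac dnN_f(S)$. If
$d\ge1$ then $\al>1$, and hence
$$\Big(1-\frac1\al\Big)N_f(T)\le(1-\be)N_f(S).$$
The same holds for $d=0$, since both sides then vanish. Substituting into
\eqref{step} proves \eqref{main}, which is equivalent to \eqref{maj} by
Proposition~\ref{p-sh}.

If $f$ is strictly convex and the $\ze_l$ are not all equal, then \eqref{step}
is strict by Corollary~\ref{c-strict}, and so is \eqref{main}. If all $\ze_l$
equal $\ze$, then by \eqref{maj} so do all $v_i$ and $s_j$, and both sides of
\eqref{main} equal $\sigma f(\ze)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-jac}]
Jacobi's differential equation is \eqref{lame} with $p=k=2$,
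$(\ze_1,\ze_2)=(1,-1)$, $(a_1,a_2)=(\kappa+1,\lambda+1)$ and
$V=-n(n+\kappa+\lambda+1)$. Here $\bb=(1/n,\ldots,1/n)$ and
$\bc=(n+\lambda,n+\kappa)/(2n+\kappa+\lambda)$. The claim follows from
\eqref{maj} and Jensen's inequality on $[-1,1]$.
\end{proof}

\section{Further Remarks and Related Results}\label{s4}

\subsection*{1.}

The devices in the proof of Lemma~\ref{l-key} have classical relatives,
although no result about them was used. Adding $\eps|\tau|^2$ is the usual way
to prove a weak maximum principle. The random move $\tau\mapsto\tau^{(j)}$ is
one draw from a P\'olya urn. For smooth $F$ its mean effect is
$\frac12t^2LF+O(t^3)$, where
$$L=\sum_j\tau_j\partial_j^2-\sum_{i,j}\tau_i\tau_j\partial_i\partial_j$$
is the Wright-Fisher (or Kimura) operator; see \cite{EW}. So \eqref{drift} says
that every simple zero of $W_\tau$, as a function of $\tau$, is annihilated by
$L$. For distinct real $z_j$ these zeros are the elliptic coordinates on the
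simplex, in which operators of this type are known to separate; see
\cite{KMT,Vo}. What matters above is that \eqref{id} holds equally for complex
$z_j$ and also controls the zeros where they collide.

\subsection*{2.}

Taking $f(w)=|w|^m$ in \eqref{main} gives the moment inequalities of
\cite[Corollary 1]{B2}. The inequality for logarithmic potentials stated in
that corollary (in the arXiv version) does not follow, because
$w\mapsto-\log|z-w|$ is not convex, and it can in fact fail. Take $k=2$,
$Q_2=z^2-1$, $Q_1=2z$, $S=z^2-\frac13$ and $V=-6$. The inequality then reads
$|S(z)|\ge|Q_2(z)|$ for $z\notin[-1,1]$, which is false at $z=\ii$. This has no
bearing on Theorem~\ref{t-main}.

\begin{thebibliography}{99}

\bibitem{Bl} D.~Blackwell, {\em Equivalent comparisons of experiments},
Ann. Math. Statist. {\bf 24} (1953), 265--272.

\bibitem{B1} J.~Borcea, {\em Equilibrium points of logarithmic potentials
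induced by positive charge distributions. I. Generalized de Bruijn-Springer
relations}, Trans. Amer. Math. Soc. {\bf 359} (2007), 3209--3237;
arXiv:math/0601519.

\bibitem{B2} J.~Borcea, {\em Choquet order for spectra of higher Lam\'e
operators and orthogonal polynomials}, arXiv:math/0702220 (2007).

\bibitem{dBS} N.~G.~de Bruijn and T.~A.~Springer, {\em On the zeros of a
polynomial and of its derivative. II}, Indag. Math. {\bf 9} (1947).

\bibitem{EW} C.~L.~Epstein and J.~Wilkening, {\em Eigenfunctions and the
Dirichlet problem for the classical Kimura diffusion operator},
arXiv:1508.01482.

\bibitem{KMT} E.~G.~Kalnins, W.~Miller, Jr., and M.~V.~Tratnik, {\em Families
of orthogonal and biorthogonal polynomials on the $N$-sphere},
SIAM J. Math. Anal. {\bf 22} (1991), 272--294.

\bibitem{Ma} S.~M.~Malamud, {\em Inverse spectral problem for normal matrices
and the Gauss-Lucas theorem}, Trans. Amer. Math. Soc. {\bf 357} (2005),
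4043--4064.

\bibitem{Pe} R.~Pereira, {\em Differentiators and the geometry of polynomials},
J. Math. Anal. Appl. {\bf 285} (2003), 336--348.

\bibitem{Po} G.~P\'olya, {\em Sur un th\'eor\`eme de Stieltjes},
C. R. Acad. Sci. Paris {\bf 155} (1912), 767--769.

\bibitem{Sh} S.~Sherman, {\em On a theorem of Hardy, Littlewood, P\'olya, and
Blackwell}, Proc. Nat. Acad. Sci. U.S.A. {\bf 37} (1951), 826--831.

\bibitem{Vo} H.~Volkmer, {\em Generalized ellipsoidal and sphero-conal
harmonics}, SIGMA {\bf 2} (2006), Paper 071.

\bibitem{Z1} T.~Zhang, {\em When $D$-companion matrix meets incomplete
polynomials}, arXiv:2310.08930 (2023).

\bibitem{Z2} T.~Zhang, {\em Kushel--Tyaglov's problem, sharp Schoenberg-type
inequalities and majorization relations between zeros and critical points},
arXiv:2611.31058 (2026).

\end{thebibliography}

\end{document}
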